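\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\operatorname{E}}
\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Lip}{\mathcal{L}}
\newcommand{\vs}{\varsigma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{cond}[theorem]{Condition}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{A Functional Limit Theorem for Recursions Driven by Clustered Heavy-Tailed Noise}
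\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the central limit problem for smooth recursions driven by stationary arrays which satisfy one projective dependence condition. No moments are assumed, and large values may arrive in clusters. Every limit is a jump diffusion whose jumps are the compositions of the maps in a cluster. Its generator is given by a single formula, which also provides a necessary and sufficient condition for convergence. The paths converge in a topology which records the excursion made during each cluster. For regularly varying noise of infinite variance, with any index $\alpha\in(0,2]$, the limit is computed from the tail process. Three examples are given. The last one shows that the usual hypotheses of the functional limit theorem for partial sums do not suffice here.
\end{abstract}

\end{frontmatter}

\section{Introduction}

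Functional limit theorems for partial sums are proved largely in order to understand the systems which the summands drive, such as stochastic integrals, products of random matrices and difference equations. For weakly dependent noise of finite variance this second step is the theory of diffusion approximation, see Khasminskii~\cite{Kh66}, Papanicolaou and Kohler~\cite{PK74}, Kushner~\cite{Ku84} and Kelly and Melbourne~\cite{KM17}. For heavy-tailed time series much less is known, because their large values tend to come in clusters.

For every $n$, let $(X_{n,k})_{k\in\ZZ}$ be a strictly stationary sequence. We study the $\RR^d$ valued recursion
\begin{equation}\label{e:rec}
 Y_{n,0}=y,\qquad Y_{n,k}=\varphi(Y_{n,k-1},X_{n,k}),\quad k\ge1,
\end{equation}
where $\varphi$ is smooth and $\varphi(y,0)=y$. The leading case is a centered and normalized regularly varying sequence. The choice $\varphi(y,x)=y+x$ gives partial sums. Their convergence in the presence of clusters was proved by Basrak et al.~\cite{BKS} in the $M_1$ topology, by Basrak and Krizmani\'c~\cite{BK} for random vectors in the weak $M_1$ topology, and by Basrak et al.~\cite{BPS} in a space of decorated c\`adl\`ag functions. These theorems do not determine the behaviour of \eqref{e:rec}. Two sequences with the same limit for their sums can drive a recursion to different limits. Moreover, all the hypotheses of \cite{BK} can hold while the simplest stochastic integral is not even tight.

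Several results on \eqref{e:rec} with discontinuous limits are available. Kurtz and Protter~\cite{KP91} obtain It\^o equations from $J_1$ convergence of well behaved semimartingales; see S{\o}jmark and Wunderlich~\cite{SW} for stochastic integrals in the $M_1$ topology. Fujiwara~\cite{Fu90} and Fujiwara and Kunita~\cite{FK92} treat mixing arrays whose large values are asymptotically isolated. The closest work is that of Chevyrev et al.~\cite{CFKM,CKM}, on noise of index $\alpha\in(1,2)$ which is generated by a dynamical system with an inducing scheme and enters linearly. It was discovered in \cite{CKM} that the limit may depend on the shape of the clusters, and so need not solve an It\^o or a Marcus equation.

Our main theorem treats general stationary arrays with values in a Hilbert space. On the marginal law we assume only compactness, as for independent summands, and on the dependence we make one assumption of Gordin type. Write $\varphi_k=\varphi(\cdot,X_{n,k})$ and
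\begin{equation}\label{e:Lnm}
 L_{n,m}g(y)=n\,\E\bigl[g(\varphi_m\circ\dots\circ\varphi_0(y))-g(\varphi_{m-1}\circ\dots\circ\varphi_0(y))\bigr].
\end{equation}
We show that \eqref{e:rec} converges if and only if \eqref{e:Lnm} converges as first $n$ and then $m$ tend to infinity. The limit of \eqref{e:Lnm} is the generator of the limit process, and we identify it. This one formula yields diffusion approximation, equations driven by stable clusters for all $\alpha\in(0,2)$, the boundary case $\alpha=2$, and mixtures of these. The noise may be a random vector field, and it may come from a stochastic recurrence equation. We know of no earlier theorem on \eqref{e:rec} for general clustered stationary noise.

The proof combines the corrector of Gordin~\cite{Go69} with the perturbed test function method \cite{Ku84}. For sums, differences like \eqref{e:Lnm} go back to Jakubowski and Kobus~\cite{JK89}; see also Bartkiewicz et al.~\cite{BJMW} and Matsui et al.~\cite{MMW}, who use them to avoid a condition on small values. Our dependence condition excludes long memory. It also excludes clusters of diverging length, such as those of the intermittent maps in \cite{CFKM,CKM}, so those results complement ours.

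\section{Assumptions}

\subsection{Arrays and their characteristics}

The variables $X_{n,k}$ take values in a separable real Hilbert space $H$. On $H$ and its finite powers put
\[
 \eta(x)=|x|\wedge1,\qquad h(x)=x/(|x|\vee1).
\]
For a random vector $\Xi$ in such a space, define a finite measure on the product of the unit sphere and $[0,\infty)$ by
\[
 \pi_n[\Xi]=n\E\bigl[\eta(\Xi)^2;\ (\Xi/|\Xi|,|\Xi|)\in\cdot\,\bigr].
\]

\begin{cond}\label{c:marg}
The sequence $n\E h(X_{n,0})$ is relatively compact in $H$, and the measures $\pi_n[X_{n,0}]$ are bounded and tight.
\end{cond}

In finite dimension this says that the sums of $n$ independent copies of $X_{n,0}$ form a tight sequence.

For a bounded bilinear map $Q$ and a trace class tensor $\Gamma\in H\otimes H$, let $Q[\Gamma]$ be their pairing, so that $Q[u\otimes v]=Q(u,v)$. Let $b\in H$, let $\Gamma=(\Gamma_k)_{k\ge0}$ be such tensors, and let $\nu$ be a shift invariant measure on $H^{\ZZ}\setminus\{0\}$. We say that the array has \emph{characteristics} $(b,\Gamma,\nu)$ if, for all $l,k\ge0$ and all $Q$,
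\begin{equation}\label{e:char}
\begin{gathered}
 n\E h(X_{n,0})\to b,\qquad n\Pr((X_{n,0},\dots,X_{n,l})\in\cdot\,)\to\nu((x_0,\dots,x_l)\in\cdot\,),\\
 n\E Q(h(X_{n,0}),h(X_{n,k}))\to Q[\Gamma_k]+\int Q(h(x_0),h(x_k))\,\nu(\rmd x).
\end{gathered}
\end{equation}
Convergence of infinite measures always refers to bounded continuous test functions which vanish near zero. Relations \eqref{e:char} are the classical conditions for independent summands, applied to windows of fixed length.

\begin{lemma}\label{l:LK}
Under Condition~\ref{c:marg}, every subsequence has a further subsequence along which the array has characteristics. Suppose that it has characteristics, and let $F:H^{l+1}\to\RR$ be bounded, continuous, of class $C^2$ near zero, and such that $F(0)=0$. Then
\begin{multline}\label{e:LK}
 n\E F(X_{n,0},\dots,X_{n,l})\to\sum_jD_jF(0)b+\frac12\sum_jD^2_{jj}F(0)[\Gamma_0]+\sum_{i<j}D^2_{ij}F(0)[\Gamma_{j-i}]\\
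 +\int\Bigl(F(x_0,\dots,x_l)-\sum_jD_jF(0)h(x_j)\Bigr)\nu(\rmd x).
\end{multline}
If $F$ is merely bounded, continuous and $o(|w|^2)$ at zero, the limit is $\int F\,\rmd\nu$.
\end{lemma}

\begin{proof}
Let $\Xi_n=(X_{n,0},\dots,X_{n,l})$. By stationarity the measures $\pi_n[\Xi_n]$ are bounded, and tight in the radius. Given $\eps,\delta\in(0,1)$, choose a compact set $\mathcal K$ of directions whose complement has $\pi_n[X_{n,0}]$ measure at most $\eps\delta^2$ for all $n$. If $|X_{n,j}|>\delta|\Xi_n|$, then $\eta(\Xi_n)\le\eta(X_{n,j})/\delta$. Hence, outside a set of $\pi_n[\Xi_n]$ measure $(l+1)\eps$, each coordinate of $\Xi_n/|\Xi_n|$ has norm at most $\delta$ or lies in $[0,1]\mathcal K$. This proves tightness. Pass to a subsequence along which $n\E h(X_{n,0})$ converges and $\pi_n[\Xi_n]\to\pi^{(l)}$ for every $l$.

In polar coordinates, $(F(w)-\sum_jD_jF(0)h(x_j))/\eta(w)^2$ is bounded. It extends continuously to radius zero, with value $\frac12D^2F(0)(\theta,\theta)$ in direction $\theta$. We obtain \eqref{e:LK} with $\nu$ replaced by $\nu_l=\eta^{-2}\pi^{(l)}$ on positive radii, and with $\Gamma_{j-i}$ replaced by
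\begin{equation}\label{e:Gij}
 \Gamma_{ij}=\int_{\{\text{radius }0\}}\theta_i\otimes\theta_j\,\rmd\pi^{(l)}.
\end{equation}
The last assertion follows in the same way. Functions $F$ which vanish near zero show that the $\nu_l$ are consistent under projections and shifts. By Kolmogorov's theorem, applied on the sets $\{|x_j|>\delta\}$, they are the marginals of a shift invariant measure $\nu$. The functions $Q(h(x_i),h(x_j))$ show that $\Gamma_{ij}$ depends only on $j-i$, and give \eqref{e:char}. If \eqref{e:char} holds along the whole sequence, all subsequences give the same limit in \eqref{e:LK}.\qed
\end{proof}

\subsection{Dependence condition and clusters}

Let $\cF_{n,k}=\sigma(X_{n,j}:j\le k)$. Let $\Lip_l$ be the class of $1$-Lipschitz functions $F:H^{l+1}\to H$ with $F(0)=0$ and $|F|\le1$. Real functions are included by multiplying them by a unit vector. Put $F_{n,k}=F(X_{n,k},\dots,X_{n,k+l})$ and
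\[
 \gamma_l(m)=\limsup_{n\to\infty}\ \sup_{F\in\Lip_l}\ \sqrt n\sum_{k\ge m}\bigl\|\E[F_{n,k}\mid\cF_{n,0}]-\E F_{n,k}\bigr\|_2 .
\]

\begin{cond}\label{c:dep}
For every $l\ge0$, $\gamma_l(m)\to0$ as $m\to\infty$.
\end{cond}

Under Condition~\ref{c:marg} we have $\|F_{n,k}\|_2=O(n^{-1/2})$, so Condition~\ref{c:dep} also gives $\gamma_l(0)<\infty$. For the same reason, Condition~\ref{c:dep} holds whenever $X_{n,k}$ is a function of the $k$th term of a stationary $\rho$-mixing sequence with $\sum_k\rho(k)<\infty$. Markov chains which need not be $\rho$-mixing are treated in Example~\ref{x:markov}. Both conditions are in force until the end of Section~\ref{ss:main}.

For $x\in H^\ZZ$ write $\eta_j=\eta(x_j)$, $\|x\|=\sum_j|x_j|$ and $\vs=\sum_j\eta_j$. Note that $\vs\ge\|x\|\wedge1$. The \emph{cluster measure} $\nu^*$ is the restriction of $\nu$ to the sequences for which $\max_j|x_j|$ is first attained at $j=0$.

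\begin{lemma}\label{l:sum}
Let $(b,\Gamma,\nu)$ be the characteristics along some subsequence. Then $\nu$ is carried by $\ell^1=\{\|x\|<\infty\}$ and is the sum of all the shifts of $\nu^*$. Moreover, with $|\Gamma_k|$ denoting the trace norm,
\begin{gather}
 \sum_{k\ge m}\Bigl(|\Gamma_k|+\int\eta_0\eta_k\,\rmd\nu\Bigr)\le C\gamma_0(m),\qquad \int\vs^2\,\rmd\nu^*\le C,\label{e:sum}\\
 \int\eta_01_{\{\|x\|>K\}}\,\rmd\nu\le\eps(K),\label{e:epsK}
\end{gather}
where $\eps(K)\to0$ as $K\to\infty$. Neither $C$ nor $\eps(\cdot)$ depends on the subsequence.
\end{lemma}

\begin{proof}
For $f\in\Lip_0$ and $Q$ of norm at most one, conditioning on $\cF_{n,0}$ gives
\[
 n|\E Q(f_{n,0},f_{n,k})|\le n|\E f_{n,0}|^2+C\sqrt n\,\|\E[f_{n,k}\mid\cF_{n,0}]-\E f_{n,k}\|_2 .
\]
The first term on the right tends to zero for $f=(\eta-\delta)^+$ and for $f=h$. Sum over finitely many $k\ge m$ and let $n\to\infty$. The first choice, with $\delta\downarrow0$, bounds the integrals in the first part of \eqref{e:sum}. The second choice then bounds the $|\Gamma_k|$.

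By shift invariance, $\int\eta_j\vs\,\rmd\nu\le C$ for every $j$. So $\nu$ is carried by $\ell^1$. Splitting $\ell^1$ according to the position of the first maximum writes $\nu$ as the sum of the shifts of $\nu^*$, and therefore $\int\vs^2\rmd\nu^*=\int\eta_0\vs\,\rmd\nu\le C$. The integral in \eqref{e:epsK} equals $\int\vs1_{\{\|x\|>K\}}\rmd\nu^*\le C\nu^*(\|x\|>K)^{1/2}$. Finally, for $K\ge1$,
\[
 \nu^*(\|x\|>K)\le\nu^*(\vs>\sqrt K)+\nu(|x_0|>\sqrt K),
\]
which tends to zero uniformly, by \eqref{e:sum} and Condition~\ref{c:marg}.\qed
\end{proof}

By \eqref{e:Gij} and \eqref{e:sum},
\[
 \Sigma=\Gamma_0+\sum_{k\ge1}(\Gamma_k+\Gamma_k^{\top})=\lim_{l\to\infty}\frac1l\sum_{i,j\le l}\Gamma_{ij}
\]
is nonnegative definite and of trace class.

In analogy with \cite{BPS}, let $\tilde\ell^1$ be the Polish space obtained from $\ell^1$ by identifying sequences which differ by a shift. Finite sequences are padded with zeros.

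\begin{lemma}\label{l:block}
If the array has characteristics, there are integers $r_n\to\infty$ with $r_n/n\to0$ such that the blocks $B_{n,i}=(X_{n,k})_{(i-1)r_n<k\le ir_n}$ satisfy $(n/r_n)\Pr(B_{n,1}\in\cdot\,)\to\nu^*$ in $\tilde\ell^1$.
\end{lemma}

\begin{proof}
Let $F$ be bounded and continuous on $\tilde\ell^1$, and zero on $\{\|x\|\le\delta\}$, where $\delta<1$. For blocks of a fixed length $r$,
\[
 \frac nr\E F(X_{n,1},\dots,X_{n,r})\to\int\frac1r\sum_{j\in\ZZ}F(x_{j+1},\dots,x_{j+r})\,\nu^*(\rmd x).
\]
At most $r\vs/\delta$ terms of the sum are nonzero, and none is if $\|x\|\le\delta$. So the integrand is at most $C\vs^2/\delta^2$ in absolute value. It tends to $F(x)$ as $r\to\infty$. Dominated convergence and a diagonal choice over a countable convergence determining family of functions $F$ finish the proof.\qed
\end{proof}

\section{Functional limit theorem}

We first describe the limit and the topology. We then show that smooth functions of the recursion, once compensated, are close to martingales. This identifies the limit along a sparse grid, and the excursions between the grid points are recovered from the blocks of Lemma~\ref{l:block}.

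\subsection{The limit process and its completed graph}

\begin{cond}\label{c:phi}
The map $\varphi:\RR^d\times H\to\RR^d$ is of class $C^3$ and $\varphi(y,0)=y$. On $\RR^d\times\{|x|\le R\}$ its derivatives of orders one to three are bounded by $C_R(1+|y|)$, and those which involve a differentiation in $y$ are bounded by $C_R$.
\end{cond}

This covers Euler schemes $y+\sigma(y)x$, and in particular sums, iterated sums and matrix products. It also covers $y+x(y)$, where the noise $x$ is a vector field in a Sobolev space $H$ of order greater than $d/2+3$.

Put $\sigma(y)=D_x\varphi(y,0)$. For $x\in\ell^1$ and an interval $I\subset\ZZ$, let $\Phi^I_x$ be the composition of the maps $\varphi(\cdot,x_j)$, $j\in I$, applied in increasing order of $j$. Write $\Phi_x=\Phi_x^\ZZ$. For $|x_j|\le R$, the $j$th map has Lipschitz constant at most $e^{C_R|x_j|}$ and moves $y$ by at most $C_R(1+|y|)|x_j|$. Hence infinite compositions converge, and $\Phi^I_x(y)$ is Lipschitz in $(x,y)$ on bounded sets, uniformly in $I$. Expanding each step by Taylor's formula gives, for $\|x\|\le1$,
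\begin{equation}\label{e:taylor}
 \Phi_x(y)-y=O(\|x\|),\qquad \Phi_x(y)-y-\sigma(y)\sum_jx_j=O(\|x\|^2).
\end{equation}
These bounds hold in the $C^1$ norm on bounded sets of $y$, and uniformly in $y$ after division by $1+|y|$.

Let $W$ be a Brownian motion in $H$ with covariance $\Sigma$. Let $N$ be an independent Poisson process on $[0,\infty)\times\ell^1$ with intensity $\rmd t\,\nu^*(\rmd x)$, and let $\widetilde N$ be its compensated version. The limit process solves
\begin{multline}\label{e:sde}
 \rmd Y=\beta(Y)\,\rmd t+\sigma(Y)\,\rmd W+\int_{\|x\|\le1}(\Phi_x(Y_-)-Y_-)\,\widetilde N(\rmd t,\rmd x)\\
 +\int_{\|x\|>1}(\Phi_x(Y_-)-Y_-)\,N(\rmd t,\rmd x),\qquad Y(0)=y.
\end{multline}
Here, with $S_y(u,v)=(D\sigma(y)[\sigma(y)u])v$,
\begin{multline*}
 \beta(y)=\sigma(y)b+\tfrac12D_x^2\varphi(y,0)[\Gamma_0]+\sum_{k\ge1}S_y[\Gamma_k]\\
 +\int\Bigl((\Phi_x(y)-y)1_{\{\|x\|\le1\}}-\sigma(y)\sum_jh(x_j)\Bigr)\nu^*(\rmd x).
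\end{multline*}
By \eqref{e:sum} and \eqref{e:taylor}, the coefficients are locally Lipschitz and of linear growth, in $L^2(\nu^*)$ for the small jumps, and the large jumps have finite intensity. So \eqref{e:sde} has a pathwise unique global solution. Its generator acts on $g\in C_c^\infty(\RR^d)$ by
\begin{multline}\label{e:L}
 Lg(y)=Dg(y)\sigma(y)b+\tfrac12D^2_x(g\circ\varphi)(y,0)[\Gamma_0]+\sum_{k\ge1}Q_y[\Gamma_k]\\
 +\int\Bigl(g(\Phi_x(y))-g(y)-Dg(y)\sigma(y)\sum_jh(x_j)\Bigr)\nu^*(\rmd x),
\end{multline}
where $Q_y(u,v)=D^2g(y)(\sigma(y)u,\sigma(y)v)+Dg(y)S_y(u,v)$. The function $Lg$ is continuous by dominated convergence. It is bounded, because a distant point can reach the support of $g$ only if $\|x\|$ is bounded away from zero. For equations of the form \eqref{e:sde}, every solution of the martingale problem is a weak solution of the equation, see Kurtz~\cite{Ku11}. Thus the martingale problem for $L$ is well posed.

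For continuous curves $c,c':[0,1]\to[0,1]\times\RR^d$, the Fr\'echet distance is
\[
 d_F(c,c')=\inf\ \sup_s|c(\lambda(s))-c'(\lambda'(s))|,
\]
where the infimum is over continuous nondecreasing surjections $\lambda,\lambda'$ of $[0,1]$. Curves at distance zero are identified. The standard $M_1$ distance of two c\`adl\`ag functions is the Fr\'echet distance of their graphs completed by segments, see Whitt~\cite{Whitt}. Related topologies on decorated paths are used in \cite{BPS,CKM}.

Let $G_n$ be the polygonal line through the points $(k/n,Y_{n,k})$, $0\le k\le n$. To each atom $(t,x)$ of $N$ attach an \emph{excursion}, namely the polygonal line at time $t$ through the points $\Phi_x^{(-\infty,j]}(Y(t-))$, $j\in\ZZ$. It leads from $Y(t-)$ to $Y(t)$. Let $G$ be the graph of $Y$ on $[0,1]$ completed by all the excursions. Only finitely many of them exceed any given diameter, so $G$ is a continuous curve.

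\subsection{Approximation by martingales}

Throughout this subsection the array has characteristics and $g\in C^\infty_c(\RR^d)$. We write $\Delta(y,x)=g(\varphi(y,x))-g(y)$. Since $g$ has compact support, $|\Delta(y,x)|\le C\eta(x)$ for all $y$.

\begin{lemma}\label{l:gen}
The limit $L_mg=\lim_nL_{n,m}g$ exists, and $L_mg\to Lg$ uniformly on bounded sets as $m\to\infty$. If the characteristics are taken along a subsequence, the rate of the second convergence does not depend on that subsequence.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:LK}, $L_mg(y)$ exists. It is the sum of the first two terms of \eqref{e:L}, of $\sum_{k=1}^mQ_y[\Gamma_k]$, and of
\[
 \int\bigl(\Delta(\Phi^{[-m,-1]}_x(y),x_0)-Dg(y)\sigma(y)h(x_0)\bigr)\,\nu(\rmd x).
\]
Replace $[-m,-1]$ by $(-\infty,-1]$. For $y$ in a bounded set, the integrand changes by at most $C_K\eta_0\sum_{j>m}\eta_{-j}$ if $\|x\|\le K$, and by at most $C\eta_0$ otherwise. By Lemma~\ref{l:sum} the integral changes by at most $C_K\gamma_0(m)+C\eps(K)$. Also $\sum_{k>m}|Q_y[\Gamma_k]|\le C\gamma_0(m)$.

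The new integrand is $O(\eta_0\vs)$, by Taylor's formula if $\|x\|\le1$ and because $\vs\ge1$ otherwise. We may therefore write $\nu$ as the sum of the shifts of $\nu^*$ and sum under the integral. The sum telescopes to the integrand in \eqref{e:L}.\qed
\end{proof}

In the next two lemmas we assume in addition that
\begin{equation}\label{e:B}
 \varphi(y,x)-y\quad\text{has bounded support in }\RR^d\times H .
\end{equation}
Then the recursion stays in a fixed ball, and $\varphi(y,x)-y$ and its derivative in $y$ are $O(\eta(x))$. We drop the index $n$ where possible, and put $Y_k=y$ for $k<0$.

Fix $T>0$. We say that a sequence of processes indexed by $0\le k\le nT$ has \emph{defect at most $\eps$} if it can be written as $M_k+c_k+e_k$, where $M$ is an $(\cF_k)$ martingale,
\[
 \max_k\|c_k\|_2=O(n^{-1/2})\qquad\text{and}\qquad\limsup_{n\to\infty}\E\max_k|e_k|\le\eps .
\]

\begin{lemma}\label{l:key}
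Let $F\in\Lip_l$ and $Z_i=F_{n,i}-\E F_{n,i}$. Let $u:\RR^d\to H$ be bounded and Lipschitz, and let $m\ge1$. Then $\sum_{i=1}^k\langle u(Y_{i-m}),Z_i\rangle$ has defect at most $C\gamma_l(m)$, where $C$ does not depend on $m$.
\end{lemma}

\begin{proof}
Put $V_i=\langle u(Y_{i-m}),Z_i-\E[Z_i\mid\cF_{i-m}]\rangle$. This variable is $\cF_{i+l}$ measurable, is centered given $\cF_{i-m}$, and is $O(n^{-1/2})$ in $L^2$. So $M_k=\sum_{i\ge1}\E[V_i\mid\cF_k]$ is a martingale, and it differs from $\sum_{i\le k}V_i$ by at most $l+m$ terms of that order.

For the remaining part put $U_j=\sum_{i\ge m}\E[Z_{j+i}\mid\cF_j]$. Then $\sqrt n\|U_j\|_2\le\gamma_l(m)+o(1)$ and $\E[Z_{j+m}\mid\cF_j]=U_j-\E[U_{j+1}\mid\cF_j]$. Summation by parts writes $\sum_j\langle u(Y_j),\E[Z_{j+m}\mid\cF_j]\rangle$ as
\[
 \sum_j\langle u(Y_j),U_{j+1}-\E[U_{j+1}\mid\cF_j]\rangle+\sum_j\langle u(Y_j)-u(Y_{j-1}),U_j\rangle
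\]
plus two boundary terms, each of size $C|U_j|$. Each of these has expected maximum at most $C\gamma_l(m)+o(1)$. For the first sum use Doob's inequality. For the second use the Cauchy--Schwarz inequality and $\|Y_j-Y_{j-1}\|_2=O(n^{-1/2})$. For the boundary terms use $\max_j|U_j|^2\le\sum_j|U_j|^2$.\qed
\end{proof}

\begin{lemma}\label{l:mart}
For every $\eps>0$, the process $g(Y_k)-n^{-1}\sum_{i<k}Lg(Y_i)$ has defect at most $\eps$.
\end{lemma}

\begin{proof}
Define $u:\RR^d\to H$ by $\langle u(y),x\rangle=Dg(y)\sigma(y)x$. For a window $w=(x_{-m},\dots,x_0)$ put $s=\sum_{i=0}^m\eta_{-i}$ and
\[
 \cR(y,w)=\Delta(\Phi^{[-m,-1]}_w(y),x_0)-\langle u(y),h(x_0)\rangle .
\]
With $\Xi_k=(X_{k-m},\dots,X_k)$ we have, for $k>m$,
\begin{equation}\label{e:incr}
 g(Y_k)-g(Y_{k-1})=\langle u(Y_{k-m-1}),h(X_k)\rangle+\cR(Y_{k-m-1},\Xi_k).
\end{equation}
Any fixed number of increments is $O(n^{-1/2})$ in $L^2$ and will be ignored.

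The function $y\mapsto\Delta(y,x_0)-\langle u(y),h(x_0)\rangle$ has $C^1$ norm $O(\eta_0^2)$, and $u$ has two bounded derivatives. The map $\Phi=\Phi_w^{[-m,-1]}$ satisfies $|\Phi(y)-y|\le Cs$ and $|D\Phi-I|\le e^{Cs}-1$. It follows that $|\cR|\le C\eta_0(s\wedge1)$ and
\begin{equation}\label{e:R}
 |\cR(y,w)-\cR(y',w)|\le C\eta_0\,(s\wedge1)\,\bigl(e^{Cs}|y-y'|\wedge1\bigr),
\end{equation}
with $C$ independent of $m$.

By Lemma~\ref{l:key}, the sum of the first terms in \eqref{e:incr}, with $h(X_k)$ centered, has defect at most $C\gamma_0(m)$.

The second term cannot be treated in this way at once, since there is no gap between $Y_{k-m-1}$ and $\Xi_k$. To create one, take $m'>m$ and replace $Y_{k-m-1}$ by $Y_{k-m'-1}$. By \eqref{e:R}, the expected total error is at most $Cn$ times the mean of
\[
 \eta_0\,(s\wedge1)\,\Bigl(e^{Cs}\sum_{m<j\le m'}\eta_{-j}\wedge1\Bigr),
\]
evaluated at $(X_{-m'},\dots,X_0)$. This function is bounded, continuous and of third order at zero. By Lemmas~\ref{l:LK} and~\ref{l:sum}, the upper limit of the error is at most
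\[
 Ce^{CK}\gamma_0(m)+C\eps(K)
\]
for every $K$, whatever the value of $m'$.

Next take a finite Lipschitz partition of unity $(\chi_q)$ on the ball containing the recursion, with $\chi_q$ supported within distance $\delta$ of a point $y_q$. By \eqref{e:R}, replacing $\cR(y,w)$ by $\sum_q\chi_q(y)\cR(y_q,w)$ causes an expected total error of at most $C_m\delta$. The same is true for the means of these functions. Each $\cR(y_q,\cdot)$ is a multiple of a member of $\Lip_m$. So Lemma~\ref{l:key} shows that
\[
 \sum_k\sum_q\chi_q(Y_{k-m'-1})\bigl(\cR(y_q,\Xi_k)-\E\cR(y_q,\Xi_k)\bigr)
\]
has defect at most $C_{m,\delta}\,\gamma_m(m'-m)$.

It remains to collect the means. The functions $\langle u(\cdot),n\E h(X_0)\rangle$ and $n\E\cR(\cdot,\Xi_0)$ are Lipschitz uniformly in $n$, and their sum is $L_{n,m}g$. Since $Y$ moves by $O(n^{-1/2})$ in $L^2$ during $m'$ steps, both may be evaluated at $Y_{k-1}$. By Lemma~\ref{l:gen} and equicontinuity, $L_{n,m}g$ may then be replaced by $Lg$, with an error whose upper limit tends to zero as $m\to\infty$. Choosing $K$, $m$, $\delta$ and $m'$ in this order makes the total defect as small as we wish.\qed
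\end{proof}

\subsection{Main theorem}\label{ss:main}

\begin{theorem}\label{t:main}
Assume Conditions~\ref{c:marg}, \ref{c:dep} and~\ref{c:phi}.
\begin{enumerate}
\item Suppose that the array has characteristics, and let $Y$ solve \eqref{e:sde}. Then
\[
 G_n\dto G
\]
with respect to the Fr\'echet distance. The finite-dimensional distributions of $Y_{n,\floor{n\,\cdot}}$ converge to those of $Y$. For all integers $r_n\to\infty$ with $r_n/n\to0$, the processes $\widehat Y_n(t)=Y_{n,r_n\floor{nt/r_n}}$ converge in distribution to $Y$ in $D([0,1],\RR^d)$ with the $J_1$ topology.
\item In general, every subsequence has a further subsequence to which the first part applies. The finite-dimensional distributions of $Y_{n,\floor{n\,\cdot}}$ converge for every starting point if and only if, for all $g\in C_c^\infty(\RR^d)$ and $y\in\RR^d$, there is a number $\Lambda g(y)$ such that
\begin{equation}\label{e:iff}
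 \lim_{m\to\infty}\limsup_{n\to\infty}|L_{n,m}g(y)-\Lambda g(y)|=0 .
\end{equation}
In that case $\Lambda$ is the generator of the limit.
\end{enumerate}
\end{theorem}

\begin{remark}
The completed graph of $Y_{n,\floor{n\,\cdot}}$ is within $1/n$ of $G_n$. So, in the first part, this process converges in the weak $M_1$ topology exactly when almost surely every coordinate of every excursion is monotone. It converges in the standard $M_1$ topology exactly when the excursions also run along segments. For partial sums, the former property is the sign condition of \cite{BK}. Functionals such as $\max_{k\le n}|Y_{n,k}|$ are continuous for $d_F$, and converge without any such condition.
\end{remark}

\begin{remark}
Let $H=\RR^p$ and $\varphi(y,x)=y+\sigma(y)x$. Let $V$ be the limit of the partial sums, built from the same $W$ and $N$. Then \eqref{e:sde} is the It\^o equation $\rmd Y=\sigma(Y_-)\rmd V$ for every $\sigma$ if and only if $\sum_{k\ge1}\Gamma_k=0$ and $\nu^*$-almost every cluster has just one nonzero entry. Sufficiency is clear. For necessity, the choice $\sigma(y)x=y\langle\lambda,x\rangle$ forces
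\[
 \prod_j(1+\langle\lambda,x_j\rangle)=1+\Bigl\langle\lambda,\sum_jx_j\Bigr\rangle
\]
for almost all $x$ and all $\lambda$. Counting zeros along a generic line leaves one nonzero entry, and comparing the drifts then gives $\sum_{k\ge1}\Gamma_k=0$. Thus any clustering at all changes the limit of some linear recursion.
\end{remark}

\begin{proof}[Theorem~\ref{t:main}]
In the first three steps the array has characteristics and \eqref{e:B} holds.

\emph{Step 1: convergence along a grid.} Apply Lemma~\ref{l:mart}. The maximum of $|c_k|$ over the multiples of $r_n$ is $O(r_n^{-1/2})$ in $L^2$. Let $\tau\le\tau'\le nT$ be stopping times with values on this grid and with $\tau'-\tau\le\delta n$. Since $Lg$ is bounded and $\eps$ is arbitrary,
\[
 \E\bigl|\E[g(Y_{\tau'})-g(Y_\tau)\mid\cF_\tau]\bigr|\le C\delta+o(1)
\]
uniformly in $\tau,\tau'$. Let $g$ agree with $|y|^2$, or with a coordinate function, on the ball containing the recursion. The identity
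\[
 |Y_{\tau'}-Y_\tau|^2=|Y_{\tau'}|^2-|Y_\tau|^2-2\langle Y_\tau,Y_{\tau'}-Y_\tau\rangle
\]
then gives $\E|Y_{\tau'}-Y_\tau|^2\le C\delta+o(1)$. By the criterion of Aldous~\cite{Al78}, $(\widehat Y_n)$ is $J_1$ tight on $[0,\infty)$.

The same bound holds for deterministic times off the grid, because $c_k$ is small at each such time. Hence $\sup_{t\le T}\E|Y_{n,\floor{nt}}-\widehat Y_n(t)|\to0$. So the compensator in Lemma~\ref{l:mart} may be replaced by $\int_0^tLg(\widehat Y_n(s))\,\rmd s$, and every limit point solves the martingale problem for $L$. This proves $J_1$ convergence. As $Y$ has no fixed discontinuities, we may restrict to $[0,1]$, and the finite-dimensional distributions converge.

\emph{Step 2: joint convergence with the clusters.} Take $r_n$ from Lemma~\ref{l:block}. The point processes $N_n=\sum_i\delta_{(ir_n/n,B_{n,i})}$ are tight on $[0,\infty)\times(\tilde\ell^1\setminus\{0\})$, since their intensities converge.

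Choose bounded Lipschitz functions $f_q\ge0$, $q\ge1$, each defined on some $H^{l+1}$ and vanishing near zero. For every $l$, let those defined on $H^{l+1}$ determine the measures which are finite away from zero. Put $\tilde f_q(x)=\sum_jf_q(x_{j-l},\dots,x_j)$. These functions are continuous on $\tilde\ell^1$. They also separate points. Indeed, they determine the nonzero windows of $x$ of every length, and the windows centered at its finitely many largest entries determine $x$ up to a shift.

Fix $q$. Enlarge the noise by the coordinates $f_i(X_{k-l},\dots,X_k)$, $i\le q$, and enlarge the state by their partial sums. The new array satisfies Conditions~\ref{c:marg} and~\ref{c:dep} and has characteristics. Its Gaussian part is unchanged, and its cluster measure is the image of $\nu^*$ up to shifts. The new state coordinates are nondecreasing and have bounded means. They can therefore be cut off to meet \eqref{e:B}, outside an event of arbitrarily small probability, and Step~1 applies.

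The probability that some window which meets a block boundary makes a nonzero contribution is $O(1/r_n)$. We conclude that
\begin{equation}\label{e:joint}
 \Bigl(\widehat Y_n,\ \Bigl(\int_{[0,\cdot]}\tilde f_i\,\rmd N_n\Bigr)_{i\le q}\Bigr)\dto\Bigl(Y,\ \Bigl(\int_{[0,\cdot]}\tilde f_i\,\rmd N\Bigr)_{i\le q}\Bigr)
\end{equation}
in the $J_1$ topology for $\RR^{d+q}$ valued paths.

Along a subsequence of any given subsequence, Skorohod's representation makes \eqref{e:joint} hold almost surely for all $q$, together with $N_n\to N'$ for some point process $N'$. An atom $(t,x)$ of $N'$ is a limit of atoms of $N_n$. So the last coordinates of the limit in \eqref{e:joint} jump by $\tilde f_i(x)$ at time $t$, and $(t,x)$ is an atom of $N$. Conversely, every jump of these coordinates is a limit of jumps caused by blocks whose norms are bounded away from zero. Hence $N'=N$.

\emph{Step 3: convergence of the curves.} We keep the almost sure representation. Take $\delta>0$ different from the norm of every atom of $N$. Let $(t_a,x^a)$ be the finitely many atoms with $t_a\le1$ and $\|x^a\|>\delta$. For large $n$, the blocks of norm greater than $\delta$ which meet $\{1,\dots,n\}$ correspond to these atoms. Their end times $t_{n,a}$ tend to $t_a$, and they converge to $x^a$ in $\tilde\ell^1$.

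Choose $q$ so large that each $x^a$ causes a jump in \eqref{e:joint}. We obtain time changes $\lambda_n$ which tend uniformly to the identity and satisfy
\[
 \lambda_n(t_{n,a})=t_a,\qquad\sup_{t\le1}|\widehat Y_n(t)-Y(\lambda_n(t))|\to0 .
\]
In particular $\widehat Y_n(t_{n,a}-)\to Y(t_a-)$. Since $\Phi_x^I(y)$ is continuous in $(x,y)$ uniformly in $I$, the vertices of $G_n$ in the $a$th large block converge uniformly to those of the excursion at $t_a$, after a shift of the index.

Traverse $G_n$ and $G$ together as follows. Outside the large blocks, match time $t$ on $G_n$ with time $\lambda_n(t)$ on $G$, and let $G_n$ wait during the excursions of $G$. At the start of a large block, let $G_n$ wait until $G$ reaches $(t_a,Y(t_a-))$. Then match the block and the excursion vertex by vertex. All the other blocks and excursions have spatial diameter at most $C\delta$. Hence $\limsup_nd_F(G_n,G)\le C\delta$, and $\delta$ is arbitrary.

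\emph{Step 4: removal of \eqref{e:B}.} Let $\chi$ be a smooth function with compact support which equals one on $[0,1]$. The map
\[
 \varphi^R(y,x)=y+\chi(|y|^2/R^2)\,\chi(|x|^2/R^2)\,(\varphi(y,x)-y)
\]
satisfies \eqref{e:B}. Denote the corresponding curves by $G_n^R$ and $G^R$. For large $R$, the drift, diffusion and small jump coefficients for $\varphi^R$ and $\varphi$ agree on a ball of radius $R/C_1$, where $C_1\ge2$ is fixed. So $G^R=G$ unless $G$ leaves that ball or a cluster has an entry of norm greater than $R$. The probability of this tends to zero as $R\to\infty$.

The two recursions agree unless $G_n^R$ leaves the ball of radius $R$ or $\max_{k\le n}|X_{n,k}|>R$. By Step~3 and Condition~\ref{c:marg}, the upper limit in $n$ of the probability of this event also tends to zero as $R\to\infty$. The first part of the theorem follows.

\emph{Step 5: the criterion.} The claim about subsequences is Lemma~\ref{l:LK}. If \eqref{e:iff} holds, then by Lemma~\ref{l:gen} all subsequential limits have generator $\Lambda$. They have the same law, since the martingale problem is well posed.

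Conversely, suppose that the finite-dimensional distributions converge for every $y$. Every subsequential generator satisfies $Lg(y)=\lim_{t\downarrow0}t^{-1}(\E g(Y(t))-g(y))$, so all of them equal one operator $\Lambda$. For each $m$, the upper limit in \eqref{e:iff} is attained along a subsequence with characteristics. The uniformity in Lemma~\ref{l:gen} gives \eqref{e:iff}.\qed
\end{proof}

\subsection{Regularly varying noise}

For centered noise $\xi_k/\sqrt n$ of finite variance, the characteristics are $b=0$, $\nu=0$ and $\Gamma_k=\E[\xi_0\otimes\xi_k]$. Theorem~\ref{t:main} is then the classical diffusion approximation. We turn to infinite variance.

Let $(\xi_k)$ be stationary and jointly regularly varying with index $\alpha$ and spectral tail process $(\Theta_k)$, see Basrak and Segers~\cite{BS} and, for general $H$, Meinguet and Segers~\cite{MS}. This means that for each $l$ the measures $\Pr(t^{-1}(\xi_0,\dots,\xi_l)\in\cdot\,)/\Pr(|\xi_0|>t)$ converge, as $t\to\infty$, to the marginals of a shift invariant measure $\mu$. On $\{x_0\ne0\}$,
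\begin{equation}\label{e:mu}
 \mu=\int_0^\infty\Pr(v\Theta\in\cdot\,)\,\alpha v^{-\alpha-1}\rmd v .
\end{equation}
Assume that $0<\alpha\le2$ and $\E|\xi_0|^2=\infty$. Choose $a_n$ so that $n\Pr(|\xi_0|>a_n)\to1$ if $\alpha<2$, and $n\E\eta(\xi_0/a_n)^2\to1$ if $\alpha=2$. Put
\begin{equation}\label{e:X}
 X_{n,k}=\xi_k/a_n-\E h(\xi_0/a_n).
\end{equation}

\begin{theorem}\label{t:rv}
Suppose that the array \eqref{e:X} satisfies Condition~\ref{c:dep} and that $\varphi$ satisfies Condition~\ref{c:phi}. Then the first part of Theorem~\ref{t:main} applies, with $b=0$.
\begin{enumerate}
\item If $\alpha<2$, then $\Gamma=0$ and
\[
 \nu^*=\int_0^\infty\Pr\Bigl(v\Theta\in\cdot\,,\ \sup_{j<0}|\Theta_j|<1,\ \sup_{j>0}|\Theta_j|\le1\Bigr)\alpha v^{-\alpha-1}\rmd v .
\]
\item If $\alpha=2$, then $Y_{n,\floor{n\,\cdot}}$ converges in the uniform topology to the solution of
\[
 \rmd Y=\sigma(Y)\,\rmd W+\E\Bigl[\tfrac12D_x^2\varphi(Y',0)(\Theta_0,\Theta_0)+\sum_{k\ge1}S_{Y'}(\Theta_0,\Theta_k)\Bigr]_{Y'=Y}\rmd t,
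\]
where $W$ has covariance $\sum_{k\in\ZZ}\E[\Theta_0\otimes\Theta_k]$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\sqrt n\,\E\eta(\xi_0/a_n)\to0$. For $\alpha<2$ this follows from Karamata's theorem, and for $\alpha=2$ from $\sqrt n/a_n\to0$. So the centering in \eqref{e:X} is $o(n^{-1/2})$ and does not affect the limits of the measures $\pi_n$. Since $h$ is the identity on the unit ball, for large $n$
\[
 n|\E h(X_{n,0})|\le2|\E h(\xi_0/a_n)|\,n\Pr(|\xi_0|>a_n/2)\to0 .
\]

Let $\Xi=(\xi_0,\dots,\xi_l)$. If $\alpha<2$, then $\pi_n[\Xi/a_n]$ converges by regular variation, and by Karamata's theorem the limit has no mass at radius zero. Thus $\Gamma=0$ and $\nu=\mu$, and \eqref{e:mu} gives $\nu^*$.

If $\alpha=2$, then $n\Pr(|\Xi|>\delta a_n)\to0$ for every $\delta>0$, so $\nu=0$. For a bounded continuous function $f$ on the sphere,
\[
 n\E[\eta(\Xi/a_n)^2f(\Xi/|\Xi|)]=\frac n{a_n^2}\int_0^{a_n}2t\,\E[f(\Xi/|\Xi|);|\Xi|>t]\,\rmd t .
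\]
As $\int_0^\infty t\Pr(|\xi_0|>t)\rmd t=\infty$, this tends to $\int_{|w|>1}f(w/|w|)\,\rmd\mu$, where $w=(x_0,\dots,x_l)$. For $f(\theta)=Q(\theta_0,\theta_k)$ the limit is $\E Q(\Theta_0,\Theta_k)$, by \eqref{e:mu}. Hence $\Gamma_k=\E[\Theta_0\otimes\Theta_k]$, and shift invariance of $\mu$ gives $\Gamma_k^\top=\E[\Theta_0\otimes\Theta_{-k}]$. The limit $G$ is now the graph of a continuous function, and convergence to such a graph is uniform convergence.\qed
\end{proof}

Thus at $\alpha=2$ the clusters leave no jumps, but they alone determine the drift. Note also that Theorem~\ref{t:main} allows the coordinates of the noise to have different normalizations. Then $W$ and $N$ may both be present.

\section{Three examples}

\begin{example} (Lagged sequences).
Let $(Z_k)$ be i.i.d., symmetric and regularly varying with index $\alpha<2$, and let $n\Pr(|Z_0|>a_n)\to1$. Let $V$ be the stable limit of their normalized sums. The sequences below are $1$-dependent, so Condition~\ref{c:dep} holds.

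The clusters of $\xi_k=(Z_k,Z_{k-1})$, an example from \cite{BK}, are $((z,0),(0,z))$. Those of $\xi_k=(Z_{k-1},Z_k)$ are $((0,z),(z,0))$. In both cases the sums converge to $(V,V)$ in the weak $M_1$ topology. However, the iterated sum $a_n^{-2}\sum_{i<j\le nt}\xi^1_i\xi^2_j$ converges to $\int_0^tV_-\rmd V+[V]_t$ in the first case, and to $\int_0^tV_-\rmd V$ in the second.

For $\xi_k=Z_k-Z_{k-1}$ the clusters are $(z,-z)$, and the normalized sums tend to zero at each fixed time. Nevertheless,
\[
 \prod_{k\le nt}(1+\xi_k/a_n)\dto\prod_{s\le t}\bigl(1-(V(s)-V(s-))^2\bigr).
\]
\end{example}

\begin{example}\label{x:markov} (Markov chains and stochastic recurrence equations).
Let the sequence $(\xi_k)$ in \eqref{e:X} be a Markov chain. Take $s\le1$ in $(\alpha/2,\alpha)$ if $\alpha<2$, and $s=1$ if $\alpha=2$. Suppose that one of the following holds, with a geometric rate $\vartheta<1$.
\begin{itemize}
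\item The chain is $V$-uniformly ergodic with $V(x)=1+|x|^s$, in the sense of Meyn and Tweedie~\cite{MT}.
\item Copies started at any $x$ and $x'$ can be coupled so that $\E|\xi_k-\xi_k'|^s\le C\vartheta^k|x-x'|^s$.
\end{itemize}
A function $F\in\Lip_l$ satisfies $|F(w)-F(w')|\le2|w-w'|^s$. So in both cases, uniformly in $F$,
\[
 |\E[F_{n,k}\mid\cF_{n,0}]-\E F_{n,k}|\le C\bigl(1\wedge\vartheta^k(1+|\xi_0|)^sa_n^{-s}\bigr).
\]
The function $z\mapsto\E[1\wedge((1+|\xi_0|)/z)^{2s}]$ is regularly varying with index $-\alpha$, and it is $O(1/n)$ at $z=a_n$. By Potter's bounds, the right side of the last display has $L^2$ norm at most $C\vartheta_1^kn^{-1/2}$ for some $\vartheta_1<1$. Hence Condition~\ref{c:dep} holds.

For $\xi_k=A_k\xi_{k-1}+B_k$ with i.i.d.\ coefficients, the second hypothesis follows from $\E\|A_k\cdots A_1\|^s\le C\vartheta^k$. In the setting of Kesten~\cite{Ke73} this is true for every $s<\alpha$. So whenever the stationary solution is jointly regularly varying with index $\alpha\le2$ in that setting, Theorem~\ref{t:rv} gives the limit of every recursion \eqref{e:rec} which it drives. The irreducibility of the chain and the condition on small values, both assumed for the sums in \cite{BK}, are not needed.
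\end{example}

\begin{example} (The hypotheses for sums do not suffice).
Let $1<\alpha<2$, and let $c\ge1/(\alpha-1)$ be an integer. Put $x_j=\exp(j^{c+1})$ and $p_j=j^{-\alpha/4}x_j^{-\alpha}$ for $j\ge1$.

Let $(U_k)$ be the stationary regenerative sequence in $\RR^2$ with the following independent cycles. With probability $p_j$, a cycle lists the steps of a walk which goes $j$ times counterclockwise around a square of side $x_j$ parallel to the axes, taking $j^c$ equal steps along each side. With the remaining probability it consists of a single zero. Let $(Z_k)$ be an independent i.i.d.\ symmetric $\alpha$-stable sequence, and put $\xi_k=(Z_k,U_k)$.

The cycle length is aperiodic and has an exponential moment, so $(\xi_k)$ is $\beta$-mixing at a geometric rate. Moreover,
\[
 \Pr(|U_0|\ge x_j/j^c)\le Cj^{1+c}p_j=o\bigl((x_j/j^c)^{-\alpha}\bigr).
\]
Thus $(\xi_k)$ is jointly regularly varying, its large values come from $(Z_k)$ and are isolated, and $a_n$ is of order $n^{1/\alpha}$.

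Each cycle sums to zero, and the diameter of its walk exceeds $x$ with probability $o(x^{-\alpha})$. Hence the partial sums of $(U_k)$ are uniformly $o_{\Pr}(a_n)$. This remains true after truncation at any level, which keeps or deletes whole cycles. So all the hypotheses of the main theorem of \cite{BK} hold, and the sums even converge in the $J_1$ topology.

Now consider $I_n=\sum_{i<k\le n}U_i^1U_k^2$. Every complete cycle of type $j$ adds $jx_j^2$ to it, and the two incomplete cycles contribute $O_{\Pr}(1)$. For $n=\lceil1/p_j\rceil$, a complete cycle of type $j$ occurs with probability bounded away from zero, while $a_n^2$ is of order $j^{1/2}x_j^2$. Therefore $I_n/a_n^2$ is not tight, although it is a coordinate of a linear recursion \eqref{e:rec}. Condition~\ref{c:dep} thus cannot be replaced by the hypotheses used for partial sums, even with geometric mixing added.
\end{example}

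\end{document}
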